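# An explicit formula for the analytic discs that describe projective hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drinovec Drnovšek and Forstnerič proved that every point of the polynomial hull of a compact connected circular set is the centre of analytic discs whose whole boundaries approach the set. This characterizes the projective hull of a compact connected subset of $\mathbb P^n$. Their proof rests on the Lárusson–Sigurdsson disc formula, which in turn rests on Poletsky's theorem. We give a short proof that assumes neither. Its main step is a rational formula that turns closeness in $L^1$ into uniform closeness, up to a unimodular factor. The same argument gives their other two characterizations of the projective hull.

## 1. The theorem and its earlier proofs

Let $\mathbb D$ be the unit disc and $\mathbb T$ the unit circle. Integrals are over $\mathbb T$, with respect to normalized arc length $\sigma$. A *disc* is a map continuous on $\overline{\mathbb D}$ and holomorphic on $\mathbb D$. Its *centre* is its value at $0$.

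Compact sets are assumed nonempty. The polynomial hull of a compact set $X\subset\mathbb C^m$ is denoted by $\widehat X$. We call $X$ *circular* if $\lambda X=X$ for all $\lambda\in\mathbb T$. Write $z\mapsto[z]$ for the projection $\mathbb C^{n+1}\setminus\{0\}\to\mathbb P^n$, where $n\ge1$. For compact $K\subset\mathbb P^n$, put
$$S_K=\{z\in\mathbb C^{n+1}: |z|=1,\ [z]\in K\}.$$
The projective hull $\widehat K_{\mathbb P^n}$ of Harvey and Lawson [HL] is the projection of $\widehat{S_K}\setminus\{0\}$; see Section 3.

**Theorem 1** ([DF1, Theorems 5.3 and 5.1]).

(a) *Let $X\subset\mathbb C^m$ be compact, connected and circular. Then $p\in\widehat X$ if and only if there are discs $F_j$ in $\mathbb C^m$ with*
$$F_j(0)=p,\qquad \max_{\mathbb T}\operatorname{dist}(F_j,X)\to0. \tag{1}$$

(b) *Let $K\subset\mathbb P^n$ be compact and connected. A point $p\ne0$ lies in $\widehat{S_K}$ if and only if there are discs $F_j$ in $\mathbb C^{n+1}\setminus\{0\}$ satisfying (1) with $X=S_K$.*

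In (a), neither connectedness [DF1] nor circularity [Po] can be dropped.

### Earlier proofs

The proof in [DF1] uses the formula of Lárusson and Sigurdsson for the Siciak–Zaharyuta extremal function of a domain ([LS1, Theorem 3]; see also [LS2]). That formula supplies meromorphic discs with boundary near $X$, and their poles are then cancelled by Blaschke products. Nearly all the work lies in the formula, whose proof has three parts:

1. Poletsky's theorem that the Poisson envelope of an upper semicontinuous function is plurisubharmonic ([P1], [P2]; another proof is in [BS]).
2. An auxiliary family of meromorphic discs, and the identification of the extremal function with the largest plurisubharmonic minorant of the envelope over that family.
3. A second gluing construction of Poletsky's type, carried out in homogeneous coordinates, which controls both the boundary and the poles.

Part 2 was shortened in [DF2], but a Riemann–Hilbert problem is still needed for part 3; see [DF2, Remark 4.3]. Magnússon [M] found another route to discs for projective hulls, through the subextension theorem of Lárusson and Poletsky [LP]. It also uses Poletsky's theorem, an auxiliary family of discs, and a second gluing construction. These are the simplest earlier approaches I know.

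### What is new

Theorem 1 is not new; the contribution is the proof.

Parts 2 and 3 are replaced by the choice of one loop (Lemma 2) and one explicit formula (Lemma 3). I have not found this formula in the literature. The formula needs only an $L^1$ estimate on its input disc, with no bound on the size of that disc. Part 1 can therefore be replaced by an easy special case (Lemma 1), which is proved in full. The proof of Theorem 1 involves no Siciak–Zaharyuta function, no discs with poles, and no homotopies of discs.

Apart from elementary analysis, we use one textbook fact [H, Theorem 4.3.4]:

> **(H)** If $X\subset\mathbb C^m$ is compact, $p\in\widehat X$, and $u$ is a continuous plurisubharmonic function on $\mathbb C^m$, then $u(p)\le\max_X u$.

This fact holds for every compact set and says nothing about discs. The proof in [DF1] uses it too, in the form that the extremal function of $X$ vanishes on $\widehat X$.

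## 2. Proof of Theorem 1

For a compact set $X\subset\mathbb C^m$, write $\rho=\operatorname{dist}(\cdot,X)$. This function is $1$-Lipschitz. Recall that Laurent polynomials are dense in $C(\mathbb T)$ and in $L^1(\mathbb T)$.

### A disc that is close to $X$ in the mean

The first lemma is a special case of the results of [P1] and [BS]. The substitution $\eta\mapsto\eta\zeta^N$ in its proof is Poletsky's device.

**Lemma 1.** *If $p\in\widehat X$ and $\delta>0$, there is a polynomial map $f:\mathbb C\to\mathbb C^m$ with $f(0)=p$ and $\int\rho(f)\,d\sigma<\delta$.*

*Proof.* Let $\mathcal Q$ be the set of polynomial maps $q:\mathbb C\to\mathbb C^m$ with $q(0)=0$, and put
$$u(z)=\inf_{q\in\mathcal Q}\int\rho(z+q)\,d\sigma .$$
Then $u$ is $1$-Lipschitz and $0\le u\le\rho$. It suffices to show that $u$ is plurisubharmonic, for then (H) gives $u(p)=0$.

Fix $z,w\in\mathbb C^m$ and $\varepsilon>0$, and put $\ell(\zeta)=z+\zeta w$. A map $q$ that comes within $\varepsilon/3$ of the infimum at one point comes within $\varepsilon$ of it at all points less than $\varepsilon/3$ away. So cut $\mathbb T$ into finitely many short arcs and choose one $q$ for each arc. This gives
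$$q(\zeta,\eta)=\sum_{k=1}^r c_k(\zeta)\,\eta^k,$$
where the $c_k$ are step functions, such that
$$\iint\rho\big(\ell(\zeta)+q(\zeta,\eta)\big)\,d\sigma(\eta)\,d\sigma(\zeta)<\int u(\ell)\,d\sigma+\varepsilon. \tag{2}$$
Changing the $c_k$ changes the left side by at most the sum of the $L^1$ norms of the changes. We may therefore take the $c_k$ in (2) to be Laurent polynomials.

Choose $N\ge1$ larger than the orders of their poles at $0$. For each $\eta\in\mathbb T$, the map $\zeta\mapsto\zeta w+q(\zeta,\eta\zeta^N)$ belongs to $\mathcal Q$. Hence
$$u(z)\le\int\rho\big(\ell(\zeta)+q(\zeta,\eta\zeta^N)\big)\,d\sigma(\zeta).$$
Integrate in $\eta$. By rotation invariance of $\sigma$, the right side becomes the left side of (2). Letting $\varepsilon\to0$ gives $u(z)\le\int u(z+\zeta w)\,d\sigma(\zeta)$, as required. ∎

### A loop near $X$

Connectedness enters, as in [LS1], by running quickly along paths.

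**Lemma 2.** *Let $U\supset X$ be open and connected. Let $f:\mathbb T\to\mathbb C^m$ be continuous, with $\int\rho(f)\,d\sigma<\delta$. Then there is a Laurent polynomial $g$ with $g(\mathbb T)\subset U$ and $\int|f-g|\,d\sigma<\delta$.*

*Proof.* Cut $\mathbb T$ into arcs. On each arc, replace $f$ by a point of $X$ nearest to one of its values on that arc. If the arcs are short enough, the resulting step function $s$ satisfies $\int|f-s|\,d\sigma<\delta$.

Join cyclically consecutive values of $s$ by fixed paths in $U$, and traverse these paths on tiny arcs around the jumps. The paths are bounded, so the resulting continuous loop in $U$ still satisfies the strict inequality if these arcs are small enough. Take for $g$ a sufficiently close uniform approximation of this loop. ∎

### The formula

**Lemma 3.** *Let $f$ be a polynomial and $g$ a Laurent polynomial, both with values in $\mathbb C^m$. Suppose that $\varepsilon>0$ and $\int|f-g|\,d\sigma<\varepsilon^2$. Then there are a rational disc $F$ in $\mathbb C^m$ and a function $B:\mathbb T\to\mathbb T$ such that*
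$$F(0)=\frac{f(0)}{1+\varepsilon},\qquad |F-Bg|<\varepsilon\ \text{ on all of }\mathbb T.$$

*Proof.* The continuous function $|f-g|/\varepsilon$ has mean less than $\varepsilon$. It therefore lies strictly below a real trigonometric polynomial with mean $\varepsilon$. In other words, there is a scalar polynomial $h$ with
$$h(0)=\varepsilon,\qquad \operatorname{Re}h>|f-g|/\varepsilon\ \text{ on }\mathbb T.$$
Let $h^*$ be the Laurent polynomial that equals $\bar h$ on $\mathbb T$. Choose $N\ge1$ so large that $\zeta^N(1+h^*)g$ is a polynomial vanishing at $0$. Set
$$\boxed{\;F=\frac{f+\zeta^N(1+h^*)\,g}{1+h+\zeta^N},\qquad B=\frac{1+\zeta^N(1+h^*)}{1+h+\zeta^N}.\;}$$

The harmonic function $\operatorname{Re}h$ is positive on $\mathbb T$, hence on $\overline{\mathbb D}$. So
$$|1+h+\zeta^N|\ge\operatorname{Re}h>0\quad\text{on }\overline{\mathbb D}.$$
Thus $F$ is a disc, and $F(0)=f(0)/(1+\varepsilon)$. On $\mathbb T$, the numerator of $B$ is $\zeta^N$ times the conjugate of the denominator, so $|B|=1$. Finally, on $\mathbb T$,
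$$|F-Bg|=\frac{|f-g|}{|1+h+\zeta^N|}\le\frac{|f-g|}{\operatorname{Re}h}<\varepsilon.\qquad ∎$$

### Conclusion of the proof

In both parts, (1) implies $p\in\widehat X$ by the maximum principle. We prove the converses.

**(a)** Let $p\in\widehat X$ and $\varepsilon>0$. The open set $U=\{\rho<\varepsilon\}$ is connected because $X$ is. Apply Lemmas 1 and 2 with $\delta=\varepsilon^2$, and then Lemma 3. Since $X$ is circular, on $\mathbb T$ we have
$$\rho(F)<\rho(Bg)+\varepsilon=\rho(g)+\varepsilon. \tag{3}$$
Hence $\rho(F)<2\varepsilon$ on $\mathbb T$. The rational disc $G=(1+\varepsilon)F$ has centre $p$. With $R=\max_X|z|$, it satisfies
$$\rho(G)\le\rho(F)+\varepsilon|F|<2\varepsilon+\varepsilon(R+2\varepsilon)\quad\text{on }\mathbb T.$$
Letting $\varepsilon\to0$ gives (1).

**(b)** The set $S_K$ is compact and circular. It is also connected: its fibres over $K$ are circles, so a splitting of $S_K$ into two disjoint compact sets would project to a splitting of $K$. Thus (a) applies.

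To avoid the origin, replace $G$ by
$$G(\zeta)+\zeta v, \tag{4}$$
where $v$ lies outside the set $\{-G(\zeta)/\zeta: 0<|\zeta|\le1\}$. This set has measure zero in $\mathbb C^{n+1}$, since $n\ge1$, so $v$ can be arbitrarily small. The new disc has centre $p\neq0$ and has no zeros. ∎

## 3. The other two characterizations

We now deduce the other two descriptions of the projective hull given in [DF1].

For a homogeneous polynomial $P$ of degree $d\ge1$ on $\mathbb C^{n+1}$, put $\|P\|([z])=|P(z)|/|z|^d$. By definition, $x\in\widehat K_{\mathbb P^n}$ if there is $C>0$ such that
$$\|P\|(x)\le C^d\max_K\|P\|\quad\text{for all such }P.$$
We recall two elementary observations from [HL], with their proofs.

First, *homogeneous polynomials suffice to define the hull of a compact circular set $X$.* Indeed, suppose $|P(p)|\le\max_X|P|$ for all homogeneous $P$. By Cauchy's estimates, each homogeneous part of a polynomial $Q$ is bounded on $X$ by $\max_X|Q|$. Hence $|Q(p)|\le(1+\deg Q)\max_X|Q|$. Apply this to $Q^k$, take $k$-th roots, and let $k\to\infty$.

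Second, *if a compact circular set $X\subset\mathbb C^{n+1}\setminus\{0\}$ projects onto $K$, then*
$$\widehat K_{\mathbb P^n}=\{[p]:p\in\widehat X\setminus\{0\}\}. \tag{5}$$
Indeed, if $0<r\le|z|\le R$ on $X$, then
$$r^d\max_K\|P\|\le\max_X|P|\le R^d\max_K\|P\|.$$
So for $p\in\widehat X\setminus\{0\}$, the constant $C=R/|p|$ works at $[p]$. Conversely, if $C$ works at $x$, then every $p$ over $x$ with $|p|=r/C$ lies in $\widehat X$.

### Arbitrary compact sets

**Theorem 2** ([DF1, Theorem 3.2]). *Let $K\subset\mathbb P^n$ be compact. Then $x\in\widehat K_{\mathbb P^n}$ if and only if there are a constant $C$ and discs $F_j$ in $\mathbb C^{n+1}\setminus\{0\}$ such that, for all $j$,*
$$[F_j(0)]=x,\qquad \max_{\mathbb T}|F_j|\le C|F_j(0)|,$$
$$\big|\{t\in[0,2\pi]:\operatorname{dist}([F_j(e^{it})],K)<1/j\}\big|>2\pi-1/j.$$

In the language of [DF1], the discs $[F_j]$ form a P-sequence with the bounded lifting property.

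*Proof.* Let $x\in\widehat K_{\mathbb P^n}$ and $X=S_K$. By (5), there is $p\in\widehat X\setminus\{0\}$ over $x$. Apply Lemmas 1–3 as before, but with the ball $U=\{|z|<1+\varepsilon\}$. Then $|F|<1+2\varepsilon$ on $\mathbb T$, and (3) gives
$$\int\rho(F)\,d\sigma<\varepsilon+\int\big(\rho(f)+|f-g|\big)\,d\sigma<\varepsilon+2\varepsilon^2 .$$
Multiply $F$ by $1+\varepsilon$, perturb it as in (4), and let $\varepsilon\to0$. We obtain uniformly bounded discs $F_j$ without zeros, with centre $p$, such that $\rho(F_j)\to0$ in measure on $\mathbb T$. The projection is uniformly continuous near the unit sphere, so $\operatorname{dist}([F_j],K)\to0$ in measure. A subsequence has the required properties.

Conversely, given such discs, the inequality $|P(F_j(0))|\le\int|P(F_j)|\,d\sigma$ yields
$$\|P\|(x)\le C^d\int\|P\|([F_j])\,d\sigma .$$
Since $\|P\|$ is continuous on $\mathbb P^n$, the upper limit of these integrals is at most $\max_K\|P\|$. ∎

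### Connected sets in an affine chart

Identify $z\in\mathbb C^n$ with $[(1,z)]$, and let $H_\infty=\mathbb P^n\setminus\mathbb C^n$. Let $\mathcal L$ be the class of plurisubharmonic functions $u$ on $\mathbb C^n$ for which $u-\log^+|z|$ is bounded above. The Siciak–Zaharyuta function of $K\subset\mathbb C^n$ is
$$V_K=\sup\{u\in\mathcal L:u\le0\text{ on }K\}.$$
A disc $f$ in $\mathbb P^n$ with $f(\mathbb T)\subset\mathbb C^n$ meets $H_\infty$ at finitely many points, its *poles*. Put
$$J(f)=-\sum_{f(\zeta)\in H_\infty}\log|\zeta|,$$
with the poles counted by multiplicity.

**Theorem 3** ([DF1, Theorem 4.1]; [LW] for closed curves). *Let $K\subset\mathbb C^n$ be compact and connected, and let $p\in\mathbb C^n$. The following are equivalent:*

(i) $p\in\widehat K_{\mathbb P^n}$.

(ii) *There are discs $f_j$ in $\mathbb P^n$ with $f_j(0)=p$, $\max_{\mathbb T}\operatorname{dist}(f_j,K)\to0$, and $\sup_jJ(f_j)<\infty$.*

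(iii) $V_K(p)<\infty$.

*In that case the $f_j$ can be chosen with simple poles and with $J(f_j)\to V_K(p)$.*

*Proof.* The set $X=\{\lambda(1,z):\lambda\in\mathbb T,\ z\in K\}$ is compact, connected and circular, and it projects onto $K$.

(i)⇒(ii). By (5) and circularity, $t(1,p)\in\widehat X$ for some $t>0$. For any such $t$, the proof of Theorem 1 gives rational discs $F_j$ without zeros, with centre $t(1,p)$, whose boundaries approach $X$.

In (4), we may also require that the zeroth coordinate $v_0$ avoid the finitely many critical values of the rational function $-G_0(\zeta)/\zeta$. The zeroth coordinate $a_j$ of $F_j$ then has only simple zeros. So $f_j=[F_j]$ has centre $p$ and simple poles, and its boundary approaches $K$. Since $|a_j|\to1$ uniformly on $\mathbb T$, we may assume that no $a_j$ vanishes there. Jensen's formula gives
$$J(f_j)=\int\log|a_j|\,d\sigma-\log t\longrightarrow-\log t. \tag{6}$$

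(ii)⇒(iii). Let $u\in\mathcal L$ with $u\le0$ on $K$. Let $b_j$ be the finite Blaschke product whose zeros are the poles of $f_j$, with multiplicity. The function $u\circ f_j+\log|b_j|$ is subharmonic off the poles and bounded above near them. It therefore extends subharmonically to $\mathbb D$, and the maximum principle gives
$$u(p)-J(f_j)\le\max_{\mathbb T}u\circ f_j .$$
By upper semicontinuity of $u$, the upper limit of the right side is at most $0$. Hence $V_K(p)\le\sup_jJ(f_j)<\infty$.

(iii)⇒(i). Put $t=e^{-V_K(p)}$. Let $P\neq0$ be homogeneous of degree $d\ge1$, and let $M>\max_X|P|$. The function $d^{-1}\log(|P(1,\cdot)|/M)$ belongs to $\mathcal L$ and is negative on $K$. Its value at $p$ is thus at most $V_K(p)$, which means that $|P(t(1,p))|\le M$. Hence $t(1,p)\in\widehat X$, and (5) gives (i). With this value of $t$, formula (6) gives the last assertion. ∎
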